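\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Soliton resolution for conservative peakons in the NLS hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
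Anco, Chang and Szmigielski integrated the conservative peakon flow of a family of $U(1)$-invariant equations when the spectrum is simple and avoids the negative axis, and constructed global solutions with up to three peakons. We integrate the flow for all initial data and determine its large time behaviour. Every multipeakon, continued through collisions by merging, resolves in $H^1(\RR)$ into quasi-periodic bound states moving along curves $x=vt+\ell\ln t$. The speeds $v$ and the integers $\ell$ are given by an explicit spectral rule. For any number of peakons and any non-resonant spectrum we give a condition for the existence of collision-free solutions on $[0,\infty)$. For all but finitely many equations in the family it is also necessary, up to the case of equality. Examples show that a travelling pair can be captured, that peakons can disperse without forming pairs, and that the single peakon is orbitally unstable in $H^1(\RR)$.
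\end{abstract}

\tableofcontents

\section{Introduction}

Peaked solitons entered the theory of integrable equations with the shallow water model of R.~Camassa and D.~Holm \cite{ch}. For that model the \emph{multipeakons}
\begin{equation}\label{eq:ansatz}
u=\sum_{j=1}^N m_j(t)e^{-|x-x_j(t)|}
\end{equation}
are understood for all initial data. They are given by Hankel determinants, they can be continued through collisions, and they eventually separate into single peakons \cite{bss,ek}. This picture rests on a spectral problem whose eigenvalues are real and simple.

The spectrum need be neither real nor simple for the complex equations
\begin{equation}\label{eq:pde}
m_t+\big(\re(\sigma Q)m\big)_x-\ii\im(\sigma Q)m=0,\qquad
m=u-u_{xx},\quad Q=(u-u_x)(\bar u+\bar u_x),\quad \sigma=e^{\ii\theta}.
\end{equation}
The cases $\theta=0$ and $\theta=\pi/2$ are the Hirota-type and NLS-type peakon equations of S.~Anco and F.~Mobasheramini \cite{am}. The whole family was introduced by S.~Anco, X.~Chang and J.~Szmigielski \cite{acs}, who defined its \emph{conservative} peakons. They solved the inverse problem for $\lfloor N/2\rfloor$ distinct eigenvalues off the negative axis, and proved global existence and asymptotic pairing for a class of solutions with $N=3$. They left open the effect of multiple eigenvalues, global existence for general $N$, and stability.

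More is known for real $u$ and $\theta=0$, when \eqref{eq:pde} is the modified Camassa--Holm (mCH) equation. For positive amplitudes, Chang and Szmigielski \cite{cs} showed that the spectrum is positive and simple, gave sufficient conditions for the absence of collisions, and proved that the peakons form pairs. Y.~Gao \cite{gao} continued conservative mCH peakons of arbitrary signs through collisions by letting them stick together. As far as we know, a description of the large time behaviour for all multipeakon data has not been available even in this real case.

Other systems indicate what to expect. M.~Kardell and H.~Lundmark found clusters and logarithmic separation for Novikov peakons (see the survey \cite{ls}). Logarithmic trajectories also occur for the complex Toda chain \cite{gei} and for multiple-pole NLS solitons \cite{sch}.

Our method compares the left and right solutions of the spectral problem in each gap between peakons. This follows the idea of the \emph{coupling problem} of J.~Eckhardt and G.~Teschl \cite{et}. The determinants that appear are of the kind that solves the Kac--van Moerbeke lattice; for links between peakons of mCH type and such lattices see \cite{chs,chsz}. Two further observations remove all assumptions on the spectrum. First, the common zeros of the components of the left solution are constants of motion, and likewise for the right solution. Dividing them out gives each gap a spectrum of its own. Second, the ordering of the peakons bounds the logarithmic derivatives of the determinants, which rules out small denominators.

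The paper is arranged as follows.

\noindent Section~\ref{sec:peakons} recalls the peakon equations and the continuation through collisions.

\noindent Section~\ref{sec:spectral} constructs the spectral data of each gap.

\noindent Section~\ref{sec:inverse} solves the peakon equations for all initial data (Theorem~\ref{thm:explicit}) and parametrizes the solutions with a given non-resonant spectrum (Theorem~\ref{thm:inverse}).

\noindent Section~\ref{sec:asymptotics} contains the main result, the resolution of every multipeakon into bound states (Theorems~\ref{thm:asymptotics} and~\ref{thm:resolution}).

\noindent Section~\ref{sec:global} treats collision-free existence for all $N$ (Theorems~\ref{thm:forward} and~\ref{thm:eternal}).

\noindent Section~\ref{sec:three} exhibits capture, dispersal and instability with three peakons.

\section{Conservative peakons}\label{sec:peakons}

Let $x_1<\dots<x_N$ and $m_j=a_je^{\ii\omega_j}$ with \emph{masses} $a_j>0$. Put
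\begin{equation*}
X_j=x_j+\ii\omega_j,\quad h_j=a_je^{X_j},\quad g_j=a_je^{-X_j},\quad
H_j=\sum_{k\le j}h_k,\quad G_j=\sum_{l>j}g_l,\quad P_j=H_jG_j .
\end{equation*}
Then $P_0=P_N=0$, and $Q=4P_j$ between $x_j$ and $x_{j+1}$. Conservative peakons are defined by reading $Qm$ as $\langle Q\rangle m$, where $\langle Q\rangle$ is the mean of the one-sided limits. By \cite[Section 4]{acs}, equation \eqref{eq:pde} then says that the masses are constant and
\begin{equation}\label{eq:ode}
X_j'=P_{j-1}+P_j,\qquad 1\le j\le N,
\end{equation}
and this flow preserves $\|u\|_{H^1}$. Here and below
\[
s=2\sigma t,\qquad {}'=\partial_s=(2\sigma)^{-1}\partial_t .
\]
We allow every $\sigma$ with $|\sigma|=1$. Statements about $t\to-\infty$ follow on replacing $\sigma$ by $-\sigma$.

The right side of \eqref{eq:ode} is holomorphic on all of $\CC^N$. By a \emph{solution} we mean a solution of \eqref{eq:ode} on a real time interval, whatever the order of the $x_j$. It is \emph{collision-free} if $x_1<\dots<x_N$ throughout, and then \eqref{eq:ansatz} solves \eqref{eq:pde}. In that case
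\begin{equation}\label{eq:bound}
|h_kg_l|<a_ka_l\qquad(k<l).
\end{equation}
Thus the velocities are bounded, and a collision-free solution can end at a finite time only if some positions have the same limit. At such a time we replace each group of coinciding peakons by one peakon whose amplitude is the sum of theirs, discard zero amplitudes, and restart \eqref{eq:ode}. We call the result the \emph{sticky solution}. For the mCH equation this is the construction of \cite{gao}.

\begin{proposition}\label{prop:sticky}
For all initial data of the form \eqref{eq:ansatz}, the sticky solution exists for all $t\ge0$ and has at most $N-1$ collision times. It belongs to $C([0,\infty);H^1)$, has constant $H^1$ norm, and satisfies \eqref{eq:pde} in distributions with $Qm=\langle Q\rangle m$.
\end{proposition}
\begin{proof}
Each collision lowers the number of peakons. Merging does not change the function $u$, and
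\begin{equation}\label{eq:shift}
\big\|e^{-|\cdot-y|}-e^{-|\cdot-\tilde y|}\big\|_{H^1}^2=4\big(1-e^{-|y-\tilde y|}\big).
\end{equation}
So $u$ is continuous in $H^1$, and its norm is constant. Now test \eqref{eq:pde} on each interval between collisions. The boundary terms at the collision times cancel, because $m$ is weakly continuous in $t$.
\end{proof}

The following objects will be the asymptotic states.

\begin{definition}\label{def:bound}
A \emph{bound state with speed $v$} is a function
\[
U(t,x)=\sum_{j=1}^n a_je^{\ii\im Y_j(t)}e^{-|x-\re Y_j(t)|},
\]
where $(Y_1,\dots,Y_n)$ solves the $n$-peakon system \eqref{eq:ode} on $\RR$, $\re Y_1\le\dots\le\re Y_n$, and each $e^{Y_j(t)-vt}$ is quasi-periodic and bounded away from zero.
\end{definition}

For $n=1$ this is a peakon at rest. For $n=2$ it is a rigid pair with $Y_1'=Y_2'=h_1g_2$. The inequalities are not strict because two peakons can approach each other as $t\to\infty$ without meeting (Remark~\ref{rem:touch}).

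\section{The spectral theory}\label{sec:spectral}

We use the Lax pair of \cite{acs}, written in the variable $\mu$ with $\mu^2=1/z$, where $z$ is the spectral parameter of that paper. Let
\begin{equation*}
T_j=\begin{bmatrix}\mu&h_j\\-g_j&\mu\end{bmatrix},\qquad
T_j^{\#}=\begin{bmatrix}\mu&-h_j\\g_j&\mu\end{bmatrix},\qquad
V_j=\begin{bmatrix}\mu^2+P_j&-\mu H_j\\ \mu G_j&-P_j\end{bmatrix},
\end{equation*}
so that $T_jT_j^{\#}=(\mu^2+a_j^2)I$. For $0\le j\le N$ define the left solution $\phi_j=(B_j,A_j)^T$ and the right solution $\psi_j=(C_j,D_j)^T$ by
\begin{equation}\label{eq:rec}
\phi_0=(0,1)^T,\quad \phi_j=T_j\phi_{j-1},\qquad\qquad
\psi_N=(1,0)^T,\quad \psi_{j-1}=T_j^{\#}\psi_j .
\end{equation}
We call $\chi=A_N$ the \emph{characteristic polynomial}. In the notation of \cite{acs}, $\chi(\mu)=\mu^Np_N(\mu^{-2})$.

\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item[(i)] $A_j$ and $C_j$ are monic of degrees $j$ and $N-j$, and each has the parity of its degree. The polynomials $B_j$ and $D_j$ have lower degree than $A_j$ and $C_j$ respectively, and the opposite parity.
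\item[(ii)] $B_j=H_j\mu^{j-1}+\cdots$ and $C_j=\mu^{N-j}-\big(\sum_{j<k<l}h_kg_l\big)\mu^{N-j-2}+\cdots$.
\item[(iii)] The vectors $\phi_j$ and $\psi_j$ can vanish only at the points $\mu=\pm\ii a_k$.
\item[(iv)] $\det(\psi_j,\phi_j)=\chi$ for every $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:rec} by induction, along with $D_j=G_j\mu^{N-j-1}+\cdots$. Part (iii) holds because all $T_k$ are invertible at the other points. For (iv), use $\det(T_j^{\#}\psi_j,\phi_{j-1})=\det(\psi_j,T_j\phi_{j-1})$ and evaluate at $j=N$.
\end{proof}

\begin{lemma}\label{lem:lax}
Along any solution, $\chi$ is constant and
\begin{equation}\label{eq:lax}
\phi_j'=V_j\phi_j,\qquad \psi_j'=(V_j-\mu^2)\psi_j .
\end{equation}
\end{lemma}
\begin{proof}
From $H_j=H_{j-1}+h_j$ and $G_{j-1}=G_j+g_j$ we get
\[
V_jT_j-T_jV_{j-1}=(P_{j-1}+P_j)\begin{bmatrix}0&h_j\\g_j&0\end{bmatrix}=T_j' .
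\]
Hence also $(T_j^{\#})'=V_{j-1}T_j^{\#}-T_j^{\#}V_j$. Since $V_0\phi_0=0$ and $(V_N-\mu^2)\psi_N=0$, induction gives \eqref{eq:lax}. The second row of $V_N$ vanishes, so $\chi'=0$.
\end{proof}

\begin{definition}
A monic polynomial $\chi$ of degree $M$ is \emph{admissible} if it has the parity of $M$ and, when $M$ is even, $\chi(0)\ne0$. Write $\chi(\mu)=c(\mu^2)$ for even $M$ and $\mu\chi(\mu)=c(\mu^2)$ for odd $M$. The distinct zeros $w_i$ of $c$, with multiplicities $r_i$, are the \emph{eigenvalues} of $\chi$. We call $\chi$ \emph{non-resonant} if no eigenvalue equals any of the numbers $-a_k^2$. Finally,
\[
\E(\chi)=\Big\{\sum_i\rho_i(s)e^{w_is}:\ \rho_i\text{ is a polynomial of degree exactly }r_i-1\Big\}.
\]
\end{definition}

Characteristic polynomials are admissible by Lemma~\ref{lem:poly}(i),(iii). Their nonzero eigenvalues are the reciprocals of the eigenvalues $\zeta_i$ of \cite{acs}.

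\begin{remark}
Zero is an eigenvalue exactly when $M$ is odd, and it can be multiple. For $N=3$, for instance, $\chi=\mu^3-(h_1g_2+h_1g_3+h_2g_3)\mu$, and the bracket can vanish. The degree of $p_N$ is then smaller than the value $\lfloor N/2\rfloor$ used in \cite{acs}.
\end{remark}

From now on $\oint$ denotes $(2\pi\ii)^{-1}$ times the integral over a large circle. Two entire functions are congruent modulo $\chi$ if their difference divided by $\chi$ is entire.

\begin{lemma}\label{lem:bijection}
Let $\chi$ be admissible of degree $M$. The formula
\begin{equation}\label{eq:S}
S(s)=\oint\frac{\gamma(\mu)e^{s\mu^2}}{\chi(\mu)}\,d\mu
\end{equation}
defines a bijection onto $\E(\chi)$ from the set of polynomials $\gamma$ of degree less than $M$ that are coprime to $\chi$ and have the opposite parity.
\end{lemma}
\begin{proof}
The relation $\gamma(\mu)/\chi(\mu)=\mu\,b(\mu^2)/c(\mu^2)$ matches these $\gamma$ with the polynomials $b$ coprime to $c$ with $\deg b<\deg c$. Substituting $w=\mu^2$ gives $S=\oint e^{sw}\,b(w)/c(w)\,dw$. The claim follows by partial fractions.
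\end{proof}

Let $d_j^-$ be the monic greatest common divisor of $A_j$ and $B_j$, and $d_j^+$ that of $C_j$ and $D_j$. Both have a definite parity and do not vanish at $0$, so both are even. Set
\begin{equation}\label{eq:reduced}
\tilde\phi_j=\frac{\phi_j}{d_j^-},\qquad \tilde\psi_j=\frac{\psi_j}{d_j^+},\qquad
\chi_j=\frac{\chi}{d_j^-d_j^+},\qquad n_j=N-j-\deg d_j^+ .
\end{equation}
Then $\chi_j=\det(\tilde\psi_j,\tilde\phi_j)$ is admissible and $0\le n_j\le\deg\chi_j$. If $\chi$ is non-resonant, Lemma~\ref{lem:poly}(iii),(iv) give $d_j^\pm=1$, so that $\chi_j=\chi$ and $n_j=N-j$.

\begin{proposition}\label{prop:coupling}
Consider a solution on an interval containing $0$. The polynomials $d_j^\pm$ do not depend on $t$. There is a unique polynomial $\gamma_j$ of degree less than $\deg\chi_j$ with $\tilde\phi_j\equiv\gamma_j\tilde\psi_j\pmod{\chi_j}$ at $t=0$. It is coprime to $\chi_j$, has the opposite parity, and at all times
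\begin{equation}\label{eq:coupling}
\tilde\phi_j\equiv\gamma_j\,e^{s\mu^2}\,\tilde\psi_j\pmod{\chi_j}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Psi'=V_j\Psi$ with $\Psi=I$ at $t=0$. This matrix is entire in $\mu$ and invertible. By \eqref{eq:lax},
\[
\phi_j=\Psi\,\phi_j|_{t=0},\qquad e^{s\mu^2}\psi_j=\Psi\,\psi_j|_{t=0}.
\]
So the order of vanishing of each vector at each point $\mu$ is constant, which proves the first claim. The same relations then hold for $\tilde\phi_j$ and $\tilde\psi_j$, and it suffices to prove \eqref{eq:coupling} at $t=0$.

Choose a polynomial row $\xi=(\xi_1,\xi_2)$ with $\xi\tilde\psi_j=1$. Then
\[
\tilde\phi_j-(\xi\tilde\phi_j)\tilde\psi_j=\chi_j\,(-\xi_2,\xi_1)^T ,
\]
so we may take $\gamma_j\equiv\xi\tilde\phi_j$. Multiplying the congruence by $\xi$ shows that this is the only choice. Uniqueness and Lemma~\ref{lem:poly}(i) give the parity. A common zero of $\gamma_j$ and $\chi_j$ would be a zero of $\tilde\phi_j$, and there is none.
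\end{proof}

We denote by $S_j\in\E(\chi_j)$ the function \eqref{eq:S} formed from $\gamma_j$ and $\chi_j$. It is computed from the initial data by the Euclidean algorithm and a sum of residues.

\section{Inverse problems}\label{sec:inverse}

For a function $S(s)$ put $\tau_{-1}[S]=\tau_0[S]=1$ and
\begin{equation*}
\tau_{2k-1}[S]=\det\big(S^{(p+q)}\big)_{p,q=0}^{k-1},\qquad
\tau_{2k}[S]=\det\big(S^{(p+q+1)}\big)_{p,q=0}^{k-1}\qquad(k\ge1).
\end{equation*}

\subsection{Arbitrary initial data}

\begin{theorem}\label{thm:explicit}
Consider any solution of \eqref{eq:ode} on an interval containing $0$. For $0\le j\le N$ the determinants in
\[
R_j=\frac{\tau_{n_j}[S_j]}{\tau_{n_j-1}[S_j]}
\]
do not vanish at $s=2\sigma t$ for any $t$ in the interval, and
\begin{equation}\label{eq:explicit}
e^{X_j(t)-X_j(0)}=\frac{R_{j-1}(2\sigma t)\,R_j(2\sigma t)}{R_{j-1}(0)\,R_j(0)},\qquad 1\le j\le N.
\end{equation}
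Moreover,
\begin{equation}\label{eq:logder}
\frac{R_j'}{R_j}=P_j,\qquad
\frac{\tau_{n_j-1}[S_j]'}{\tau_{n_j-1}[S_j]}=\sum_{j<k<l}h_kg_l+\mathrm{const}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $j$ and $t$. Write $n=n_j$, $M=\deg\chi_j$, $\tau_k=\tau_k[S_j]$, $\tilde\phi_j=(B,A)^T$ and $\tilde\psi_j=(C,D)^T$. The polynomials $A$ and $C$ are monic of degrees $M-n$ and $n$, while $\deg B<M-n$ and $\deg D<n$. Define
\[
\LL_j[f]=\oint\frac{f(\mu)\gamma_j(\mu)e^{s\mu^2}}{\chi_j(\mu)}\,d\mu .
\]
Then $\LL_j[\mu^{2k}]=S_j^{(k)}$, and the odd moments vanish by parity. Separating even and odd indices gives
\begin{equation}\label{eq:gram}
\det\big(\LL_j[\mu^{p+q}]\big)_{p,q=0}^{n-1}=\tau_n\tau_{n-1}.
\end{equation}

We first show that this determinant is nonzero. Suppose $\deg f<n$ and $\LL_j[\mu^pf]=0$ for $0\le p<n$. Let $F$ be the polynomial of degree less than $M$ congruent to $\gamma_je^{s\mu^2}f$ modulo $\chi_j$. Then $\oint\mu^pF/\chi_j\,d\mu=0$ for $p<n$, so $\deg F<M-n$. The vector $f\tilde\phi_j-F\tilde\psi_j$ has degree less than $M$ and is divisible by $\chi_j$, by \eqref{eq:coupling}. Hence it is zero. Since $\det(\tilde\psi_j,\tilde\phi_j)=\chi_j\ne0$, we get $f=0$.

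Next, \eqref{eq:coupling} gives, for $0\le p<n$,
\begin{equation}\label{eq:orth}
\LL_j[\mu^pC]=\oint\frac{\mu^pB}{\chi_j}\,d\mu=0,\qquad
\LL_j[\mu^pD]=\oint\frac{\mu^pA}{\chi_j}\,d\mu=\delta_{p,n-1}.
\end{equation}
Let $k=\lfloor n/2\rfloor$ and $C=\mu^{n-2k}\sum_{q=0}^kc_q\mu^{2q}$, with $c_k=1$. The first set of equations reads
\[
\sum_{q=0}^kc_qS_j^{(p+q+n-2k)}=0,\qquad 0\le p<k.
\]
As a system for $c_0,\dots,c_{k-1}$ it has determinant $\tau_{n-1}$. Cramer's rule and the formula for the derivative of a Wronskian give $c_{k-1}=-\tau_{n-1}'/\tau_{n-1}$, where both sides are zero if $k=0$. The number $c_{k-1}$ differs from the coefficient of $\mu^{N-j-2}$ in $C_j=d_j^+C$ by a constant. So Lemma~\ref{lem:poly}(ii) yields the second formula in \eqref{eq:logder}.

We also solve for the constant terms, using the first set in \eqref{eq:orth} for even $n$ and the second for odd $n$:
\begin{equation}\label{eq:atzero}
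C|_{\mu=0}=(-1)^kR_j\quad(n=2k),\qquad D|_{\mu=0}=(-1)^k/R_j\quad(n=2k+1).
\end{equation}
At $\mu=0$, equation \eqref{eq:lax} says $C'=P_jC$ and $D'=-P_jD$. In both cases $R_j'=P_jR_j$. Integrating \eqref{eq:ode} now gives \eqref{eq:explicit}.
\end{proof}

\subsection{Prescribed non-resonant spectrum}

Without resonance, a single exponential polynomial generates all the $S_j$, and it can be chosen freely. For $S\in\E(\chi)$ and $0\le j\le N$ set
\begin{equation}\label{eq:hat}
\hat S_j=\prod_{k\le j}\big(1+a_k^{-2}\partial_s\big)S,\qquad
\hat R_j=\frac{\tau_{N-j}[\hat S_j]}{\tau_{N-j-1}[\hat S_j]} .
\end{equation}
If $\chi$ is non-resonant, then $\hat S_j\in\E(\chi)$.

\begin{theorem}\label{thm:inverse}
Let $\chi$ be admissible, non-resonant and of degree $N$, and let $S\in\E(\chi)$. On any time interval where the determinants in \eqref{eq:hat} do not vanish,
\begin{equation}\label{eq:h}
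h_j=\hat R_{j-1}\hat R_j\prod_{k>j}a_k^{-2}
\end{equation}
defines a solution with characteristic polynomial $\chi$. Every solution with this characteristic polynomial has this form. It satisfies
\begin{equation}\label{eq:gap}
P_j=\hat R_j'/\hat R_j,\qquad e^{X_{j+1}-X_j}=a_ja_{j+1}\,\hat R_{j+1}/\hat R_{j-1}.
\end{equation}
\end{theorem}

\begin{proof}
The set $\E(\chi)$ is invariant under translations, so we may take any given time as $t=0$.

Start from a solution. Applying $T_j$ to $\phi_{j-1}\equiv\gamma_{j-1}T_j^{\#}\psi_j$ gives
\begin{equation}\label{eq:gamma}
\gamma_j\equiv(\mu^2+a_j^2)\gamma_{j-1}\pmod\chi,
\end{equation}
that is, $S_j=(\partial_s+a_j^2)S_{j-1}$. Put $\alpha_j=\prod_{k>j}a_k^2$ and $S=\alpha_0S_0$. Then $\hat S_j=\alpha_jS_j$. Hence $\hat R_j=R_j$ if $N-j$ is even, and $\hat R_j=\alpha_jR_j$ if $N-j$ is odd. At $\mu=0$ we have $D_{j-1}=g_jC_j$ and $C_{j-1}=-h_jD_j$. By \eqref{eq:atzero}, $h_j=a_j^2R_{j-1}R_j$ if $N-j$ is even, and $h_j=R_{j-1}R_j$ if it is odd. This proves \eqref{eq:h}, and \eqref{eq:gap} follows from it and \eqref{eq:logder}.

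Conversely, let $S$ be given, with nonzero determinants at $s=0$. Let $\gamma_j$ correspond to $\hat S_j/\alpha_j$ under Lemma~\ref{lem:bijection}. These polynomials satisfy \eqref{eq:gamma}, and $\gamma_N$ determines the others because $\mu^2+a_j^2$ is invertible modulo $\chi$. It is enough to find nonzero $h_1,\dots,h_N$ for which $\phi_N=(\gamma_N,\chi)^T$. By the first part, the local solution through this point is then given by \eqref{eq:h}.

We remove one peakon at a time, as in \cite[Section 4]{cs}, starting from $\phi_N=(\gamma_N,\chi)^T$ and $\psi_N=(1,0)^T$. Suppose $\phi_j$ and $\psi_j$ have been found, with the degrees and parities of Lemma~\ref{lem:poly}(i) and with $\phi_j\equiv\gamma_j\psi_j$. We claim that $A_j$ and $B_j$ are both nonzero at $\ii a_j$.

If not, one of them equals $(\mu^2+a_j^2)F$ with $\deg F\le j-2$. By \eqref{eq:gamma}, $F\equiv\gamma_{j-1}f$, where $f=D_j$ or $f=C_j$ respectively. Here $f\neq0$: the polynomial $C_j$ is monic, and $D_j=0$ would force $A_j=\chi$, which is nonzero at $\ii a_j$. Now $\deg f\le N-j$ and
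\[
\LL_{j-1}[\mu^pf]=\oint\frac{\mu^pF}{\chi}\,d\mu=0,\qquad 0\le p\le N-j .
\]
By \eqref{eq:gram}, one of the determinants in $\hat R_{j-1}$ vanishes. This contradiction proves the claim.

Let $h_j$ be the value of $\mu B_j/A_j$ at $\ii a_j$, and let $g_j=a_j^2/h_j$. Then $T_j^{\#}\phi_j$ vanishes at $\pm\ii a_j$. The vectors $\phi_{j-1}=T_j^{\#}\phi_j/(\mu^2+a_j^2)$ and $\psi_{j-1}=T_j^{\#}\psi_j$ satisfy the induction hypothesis, and $\phi_j=T_j\phi_{j-1}$. At the last step the degrees force $\phi_0=(0,1)^T$.
\end{proof}

\section{Large time asymptotics}\label{sec:asymptotics}

\begin{definition}\label{def:labels}
Let $\chi$ be admissible of degree $M$. A nonzero eigenvalue $w$ of multiplicity $r$ carries the \emph{labels}
\[
\big(2\re(\sigma w),\ell\big),\qquad \ell=r-1,\ r-3,\ \dots,\ 1-r,\qquad\text{each counted twice}.
\]
The eigenvalue $0$, if present with multiplicity $r$, carries the labels
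\[
(0,\ell),\qquad \ell=r-1,\ r-2,\ \dots,\ 1-r,\qquad\text{each counted once}.
\]
We list these $M$ labels in decreasing lexicographic order as $\lambda_1(\chi)\ge\dots\ge\lambda_M(\chi)$.
\end{definition}

Labels are added as vectors. A \emph{trigonometric polynomial} is a finite linear combination of functions $e^{\ii\nu t}$ with real frequencies $\nu$.

\begin{lemma}\label{lem:order}
Let $S\in\E(\chi)$, $n\le M$ and $(\alpha,\delta)=\lambda_n+\lambda_{n-2}+\cdots$, the sum being over positive indices. There is a nonzero trigonometric polynomial $f$ such that
\begin{equation}\label{eq:order}
\tau_n[S](2\sigma t)=e^{\alpha t}t^\delta\big(f(t)+O(1/t)\big),\qquad t\to+\infty .
\end{equation}
If the eigenvalues are simple, the error is exponentially small.
\end{lemma}
\begin{proof}
Form a first list of labels by taking $(2\re(\sigma w_i),r_i+1-2p)$, $1\le p\le r_i$, once for each eigenvalue. Form a second list in the same way from $S'$, in which the multiplicity of $0$ is lower by one and the other multiplicities are unchanged. Together the two lists make up $\lambda_1,\dots,\lambda_M$. The labels of nonzero eigenvalues are common to both. Those of $0$ alternate between the lists, starting with the first. Thus above any threshold the first list has as many labels as the second, or one more. So the first list is $\lambda_1,\lambda_3,\dots$ and the second is $\lambda_2,\lambda_4,\dots$.

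Let $n=2k-1$. By Lemma~\ref{lem:hankel} in the Appendix, $\tau_n[S]$ is a sum of terms indexed by $\kk=(k_i)$ with $0\le k_i\le r_i$ and $\sum k_i=k$. Since
\[
k_i(r_i-k_i)=\sum_{p=1}^{k_i}(r_i+1-2p),
\]
the growth exponents of the term $\kk$ are found by adding, for each $i$, the $k_i$ largest labels of $w_i$ in the first list. The largest possible result is $(\alpha,\delta)$. This gives \eqref{eq:order}, with one nonzero contribution to $f$ from each maximizing $\kk$, of frequency $2\sum k_i\im(\sigma w_i)$.

It remains to exclude cancellation. A maximizer uses all labels of the first list that exceed $\lambda_n$, and a fixed number of those equal to $\lambda_n$. The latter belong to distinct eigenvalues with the same $\re(\sigma w_i)$, hence with distinct $\im(\sigma w_i)$. So exactly one maximizer has the highest frequency, and $f\neq0$.

For $n=2k$ apply this argument to $S'$ and the second list. If the eigenvalues are simple, every term is a pure exponential.
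\end{proof}

The function $f$ may have zeros, so \eqref{eq:order} cannot yet be inserted in \eqref{eq:explicit}. The next lemma deals with this.

\begin{lemma}\label{lem:lower}
If the left side of \eqref{eq:order} is nonzero and has bounded logarithmic derivative on $[0,\infty)$, then $\inf_{\RR}|f|>0$.
\end{lemma}
\begin{proof}
The translates of $f$ lie in a finite-dimensional space, and their coefficients have fixed moduli. By equivalence of norms, $\max_{[t,t+1]}|f|\ge2c>0$ for all $t$. Let $y(t)=e^{-\alpha t}t^{-\delta}\tau_n[S](2\sigma t)$. For large $t$ we have $\max_{[t,t+1]}|y|\ge c$ and $|\dot y|\le C|y|$, hence $|y(t)|\ge ce^{-C}$. Thus $\liminf_{t\to\infty}|f(t)|\ge ce^{-C}$. By Dirichlet's approximation theorem there are $t_p\to\infty$ with $e^{\ii\nu t_p}\to1$ for all frequencies $\nu$ of $f$. Then $|f(t)|=\lim_p|f(t+t_p)|\ge ce^{-C}$ for every real $t$.
\end{proof}

\begin{theorem}\label{thm:asymptotics}
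Consider any solution that is collision-free on $[0,\infty)$. With $\chi_j$ and $n_j$ as in \eqref{eq:reduced}, define
\begin{equation}\label{eq:rule}
(v_j,\ell_j)=\Lambda_{j-1}+\Lambda_j,\qquad
\Lambda_j=\sum_{k=1}^{n_j}(-1)^{n_j-k}\lambda_k(\chi_j).
\end{equation}
If $\chi$ is non-resonant, this reduces to $(v_j,\ell_j)=\lambda_{N+1-j}(\chi)$.
\begin{enumerate}
\item[(a)] There are smooth functions $Y_j$ on $\RR$, with $e^{Y_j(t)-v_jt}$ quasi-periodic and bounded away from zero, such that modulo $2\pi\ii$
\begin{equation}\label{eq:XY}
X_j(t)=Y_j(t)+\ell_j\ln t+O(1/t),\qquad t\to+\infty .
\end{equation}
In particular $x_j(t)=v_jt+\ell_j\ln t+O(1)$.
\item[(b)] The pairs $(v_j,\ell_j)$ are nondecreasing in $j$. Call a maximal set of indices with the same pair $(v,\ell)$ a \emph{cluster}. For each cluster $J$, the functions $(Y_j)_{j\in J}$ with masses $(a_j)_{j\in J}$ define a bound state with speed $v$.
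\item[(c)] If the eigenvalues of $\chi$ are simple, all $\ell_j$ vanish and the error in \eqref{eq:XY} is exponentially small.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:bound} and \eqref{eq:logder}, both determinants in $R_j$ have bounded logarithmic derivatives. Lemmas~\ref{lem:order} and~\ref{lem:lower} apply to them, and their growth exponents differ by $\Lambda_j$. So \eqref{eq:explicit} gives
\[
e^{X_j(t)}=e^{v_jt}\,t^{\ell_j}\,\Theta_j(t)\big(1+O(1/t)\big),
\]
where $\Theta_j$ is a quotient of trigonometric polynomials that are bounded away from zero on $\RR$. Taking $Y_j=v_jt+\ln\Theta_j$, with a continuous branch, proves (a). Part (c) follows from the last statement of Lemma~\ref{lem:order}, since each $\chi_j$ then has simple eigenvalues. In the non-resonant case $\chi_j=\chi$ and $n_j=N-j$, and all terms but one in $\Lambda_{j-1}+\Lambda_j$ cancel.

The monotonicity in (b) follows from (a) and $x_j<x_{j+1}$. In particular, clusters are intervals. Choose $t_p\to\infty$ with $e^{\ii\nu t_p}\to1$ for all the frequencies that occur in the $\Theta_j$. Then, locally uniformly on $\RR$,
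\[
Z_{j,p}(t):=e^{X_j(t+t_p)}\,e^{-v_jt_p}\,t_p^{-\ell_j}\longrightarrow e^{Y_j(t)} .
\]
The function $Z_{j,p}$ solves $Z'=(P_{j-1}+P_j)(t+t_p)\,Z$. The coefficient is a sum of terms $h_kg_l$ with $k\le j\le l$ and $k<l$. If $k$ and $l$ both lie in the cluster of $j$, the term converges locally uniformly to $a_ka_le^{Y_k-Y_l}$. Otherwise $k$ and $l$ lie in different clusters, and the term tends to zero by (a). Passing to the limit in the integrated equation shows that $(Y_j)_{j\in J}$ solves \eqref{eq:ode} on $\RR$. The inequalities $x_j<x_{j+1}$ give $\re Y_j\le\re Y_{j+1}$ within a cluster.
\end{proof}

\begin{theorem}[Soliton resolution]\label{thm:resolution}
Let $\theta$ be arbitrary and let $u$ be the sticky solution of \eqref{eq:pde} with any initial data of the form \eqref{eq:ansatz}. There are finitely many bound states $U_J$ with speeds $v_J$, and integers $\ell_J$, such that the pairs $(v_J,\ell_J)$ are distinct and
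\[
\Big\|u(t,\cdot)-\sum_JU_J(t,\cdot-\ell_J\ln t)\Big\|_{H^1(\RR)}=O(t^{-1/2}),\qquad t\to+\infty .
\]
These pairs and the number of peakons in each $U_J$ are given by \eqref{eq:rule}, applied to the configuration after the last collision, or to the initial one if no collision occurs.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sticky} the solution is collision-free from some time $t_*$ on. Apply Theorem~\ref{thm:asymptotics} from that time, and note that $\ln(t-t_*)=\ln t+O(1/t)$. By \eqref{eq:shift}, errors $O(1/t)$ in the positions and phases cause an error $O(t^{-1/2})$ in $H^1$.
\end{proof}

\begin{remark}
This answers the question on multiple eigenvalues raised in \cite[Section 7]{acs}. In the non-resonant case, a nonzero eigenvalue of multiplicity $r$ produces $r$ pairs with a common speed, spaced $2\ln t+O(1)$ apart. The eigenvalue $0$ with multiplicity $r$ produces $2r-1$ single peakons spaced $\ln t+O(1)$ apart. Peakons produced by different eigenvalues stay together exactly when their labels coincide.
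\end{remark}

\section{Global existence without collisions}\label{sec:global}

Let $\chi$ be admissible of degree $N$. We say that there is a \emph{tie} if two different eigenvalues carry the same label. A tie requires $\re\big(\sigma(w_i-w_{i'})\big)=0$, so for a given $\chi$ ties occur for only finitely many $\sigma$.

To break ties, choose distinct real numbers $\epsilon_i$ and append $\epsilon_i$ as a third entry to each label of $w_i$. Place these \emph{refined labels} on the sites $1,\dots,N$ in increasing lexicographic order. The two copies of a label of a nonzero eigenvalue $w$ occupy adjacent sites $j,j+1$, which we call a \emph{pair with eigenvalue $w$}. Without ties, the pairs do not depend on the $\epsilon_i$.

\begin{theorem}\label{thm:forward}
Let $\chi$ be admissible, non-resonant and of degree $N$.
\begin{enumerate}
\item[(a)] Suppose that, for some choice of the $\epsilon_i$,
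\begin{equation}\label{eq:criterion}
|w|<a_ja_{j+1}\qquad\text{for every pair $j,j+1$ with eigenvalue $w$}.
\end{equation}
Then some solution with characteristic polynomial $\chi$ is collision-free on $[0,\infty)$. If there are no ties, then for every $S\in\E(\chi)$ the solution \eqref{eq:h} is defined and collision-free for all large $t$.
\item[(b)] Suppose that \eqref{eq:criterion} holds, that the eigenvalues are simple, and that $\re(\sigma w_i)$ does not depend on $i$. Then the solution in (a) can be chosen to be a bound state that is collision-free on $\RR$.
\item[(c)] Conversely, suppose there are no ties and a solution with characteristic polynomial $\chi$ is collision-free on $[0,\infty)$. Then $e^{X_{j+1}-X_j}\to a_ja_{j+1}/w$ for every pair, and so $|w|\le a_ja_{j+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an element $\sum\rho_ie^{w_is}$ of $\E(\chi)$ and use
\begin{equation}\label{eq:SK}
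S=\sum_ie^{K\epsilon_i}\rho_i(s)e^{w_is}
\end{equation}
in \eqref{eq:hat}. Write $o$ for any quantity with $\lim_{K\to\infty}\limsup_{t\to\infty}|o|=0$. If there are no ties, take $K=0$ instead and let $o$ mean a quantity that tends to zero as $t\to\infty$.

By Lemma~\ref{lem:hankel}, the term $\kk$ of $\tau_n[\hat S_j]$ depends on $K$ only through the factor $e^{K\sum k_i\epsilon_i}$. The refined labels within each of the two lists in the proof of Lemma~\ref{lem:order} are distinct. So that proof now selects a single dominant $\kk$, namely the one that uses the refined labels $\lambda_n,\lambda_{n-2},\dots$. If $(\alpha,\delta,\epsilon)$ is their sum, then
\begin{equation}\label{eq:single}
\big|\tau_n[\hat S_j]\big|=C_{n,j}\,e^{\alpha t}t^\delta e^{K\epsilon}(1+o),\qquad
\frac{\tau_n[\hat S_j]'}{\tau_n[\hat S_j]}=\sum_ik_iw_i+o,
\end{equation}
with $C_{n,j}>0$ independent of $K$. Hence the determinants are nonzero for large $t$, provided $K$ is large in the case of ties, and Theorem~\ref{thm:inverse} gives a solution.

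Let $(v_j,\ell_j,\epsilon_{(j)})$ be the refined label at site $j$. From \eqref{eq:h} and \eqref{eq:single},
\[
x_j=v_jt+\ell_j\ln t+K\epsilon_{(j)}+\mathrm{const}+o ,
\]
where the constant does not depend on $K$. Therefore
\begin{equation}\label{eq:far}
h_kg_l=o\qquad\text{whenever $k<l$ do not form a pair}.
\end{equation}
By \eqref{eq:gap} and \eqref{eq:single}, $P_j$ equals, up to $o$, the alternating sum of the eigenvalues at the sites $j+1,\dots,N$, starting with a plus sign. Let $j,j+1$ be a pair with eigenvalue $w$. The sites beyond $j+1$ consist of whole pairs and of sites with eigenvalue $0$, so $P_j=w+o$. All terms of $P_j$ other than $h_jg_{j+1}$ are covered by \eqref{eq:far}. Thus
\begin{equation}\label{eq:near}
a_ja_{j+1}e^{X_j-X_{j+1}}=h_jg_{j+1}=w+o .
\end{equation}

Under \eqref{eq:criterion}, relations \eqref{eq:far} and \eqref{eq:near} give $x_1<\dots<x_N$ for all large $t$, again with $K$ large in the case of ties. A translation of time proves (a).

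In case (b), the ratios of the moduli of the terms of each determinant do not depend on $t$. So all the quantities $o$ tend to zero as $K\to\infty$, uniformly on $\RR$. Each $e^{X_j-v_jt}$ is then a quotient of trigonometric polynomials bounded away from zero, and all $v_j$ are equal.

In case (c), the solution comes from some $S\in\E(\chi)$ by Theorem~\ref{thm:inverse}. The claim follows from \eqref{eq:near} and \eqref{eq:bound}.
\end{proof}

For $N=3$, $\sigma=1$ and $w=1/\zeta_1$ with $\re\zeta_1>0$, condition \eqref{eq:criterion} reads $1/|\zeta_1|<a_2a_3$. This is the hypothesis of the three-peakon theorem in \cite[Section 6]{acs}, and part (c) shows that the reverse strict inequality forces a collision. Part (b) provides breathers with any number of peakons. For odd $N$ and $\chi=\mu^N$ there are no pairs, so (a) applies for all masses.

For large masses, collisions can be avoided in both time directions, whatever the spectrum.

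\begin{theorem}\label{thm:eternal}
For every $\sigma$ and every admissible $\chi$ of degree $N$ there is $a_*>0$ with the following property. If all $a_j\ge a_*$, some solution with characteristic polynomial $\chi$ is collision-free on $\RR$.
\end{theorem}
\begin{proof}
Large masses make $\chi$ non-resonant. With $\kk$ running over the terms of $\tau_n$ in Lemma~\ref{lem:hankel}, let
\[
E_n(t)=\sum_{\kk}(1+|t|)^{\deg\pi_{\kk}}\big|e^{s\sum k_iw_i}\big|,\qquad E_{-1}=E_0=1 .
\]
Take $S$ as in \eqref{eq:SK} with $K$ large. Then for each $n\le N$, and in each time direction, one contribution to the trigonometric polynomial in \eqref{eq:order} is larger in modulus than all the others together. This persists when $S(s)$ is replaced by $S(s+2\ii\sigma\eta)$ with small real $\eta$, which replaces $t$ by $t+\ii\eta$. The entire functions $\tau_n[S]$ have countably many zeros, so we can choose $\eta$ such that none of them vanishes for real $t$. For this $S$, which does not depend on the masses, $|\tau_n[S]|/E_n$ lies between two positive constants on $\RR$.

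As $\min a_k\to\infty$, the coefficients of $\hat S_j$ tend to those of $S$. By Lemma~\ref{lem:hankel}, $(\tau_n[\hat S_j]-\tau_n[S])/E_n\to0$ uniformly on $\RR$. So for large masses \eqref{eq:h} defines a solution on $\RR$, and \eqref{eq:gap} gives
\[
e^{x_{j+1}-x_j}\ge c\,a_ja_{j+1}\frac{E_nE_{n-1}}{E_{n-2}E_{n+1}},\qquad n=N-j,
\]
with $c>0$ independent of the masses. As $t\to+\infty$ the fraction has growth exponents $\lambda_n-\lambda_{n+1}\ge(0,0)$. The same holds as $t\to-\infty$, with the labels for $-\sigma$. So the fraction has a positive lower bound on $\RR$, and the right side exceeds $1$ for large masses.
\end{proof}

In particular, every pattern of labels in Definition~\ref{def:labels} is realized by a solution of \eqref{eq:pde} that never has a collision.

\section{Three peakons: capture, dispersal and instability}\label{sec:three}

Let $N=3$. Then $\chi=\mu^3-w\mu$, where $w=P_1+h_2g_3=P_2+h_1g_2$. From \eqref{eq:ode} one finds $P_1'=-P_1(w-P_1)$ and $P_2'=P_2(w-P_2)$. With $P_1^0,P_2^0$ the initial values, put
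\[
y_1=1+P_1^0\,\frac{e^{-sw}-1}{w},\qquad y_2=1+P_2^0\,\frac{e^{sw}-1}{w},
\]
understood as limits if $w=0$. Then $P_1=-y_1'/y_1$ and $P_2=y_2'/y_2$, so \eqref{eq:explicit} takes the form
\begin{equation}\label{eq:three}
e^{X_1-X_1(0)}=1/y_1,\qquad e^{X_2-X_2(0)}=y_2/y_1,\qquad e^{X_3-X_3(0)}=y_2 .
\end{equation}

\begin{example}[Capture at a resonance]
Let $\sigma=1$ and $a_1,a_3>a_2$. Choose initial data with $h_1g_2=-a_2^2/2$ and $h_2g_3=-a_2^2$. Then $g_2+g_3=0$, so $P_1^0=0$, $w=-a_2^2$ and $P_2^0=w/2$. The first peakon is at rest, and
\[
e^{x_2-x_1}=\frac{a_1}{a_2}\big(1+e^{-2a_2^2t}\big),\qquad e^{x_3-x_2}=\frac{a_3}{a_2}.
\]
A pair arrives from the right with speed $-2a_2^2$ and comes to rest without a collision. The non-resonant rule would predict the final speeds $-2a_2^2,-2a_2^2,0$, whereas all three are zero. So the polynomials $\chi_j$ in \eqref{eq:rule} are needed.
\end{example}

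\begin{example}[Dispersal without pairs]
Let $\sigma=\ii$ and $a_1,a_3>2a_2$. Choose initial data with $h_1g_2=h_2g_3=-2a_2^2$. Then $w=0$ and $P_1^0=P_2^0=2a_2^2$. The position $x_2$ is constant, and for all real $t$
\[
x_3(t)-x_3(0)=x_1(0)-x_1(t)=\tfrac12\ln\big(1+16a_2^4t^2\big).
\]
This realizes the labels $(0,-1),(0,0),(0,1)$.
\end{example}

\begin{remark}\label{rem:touch}
Let $\sigma=1$ and take ordered data with positive amplitudes and $w=a_2a_3$. Then $0<P_1^0<w$ and $P_2^0>0$. So $x_2-x_1$ increases, while $h_2g_3=w-P_1$ increases to $a_2a_3$. The last two peakons never meet, but their distance tends to zero. Equality can therefore occur in Definition~\ref{def:bound} and in Theorem~\ref{thm:forward}(c).
\end{remark}

Gao \cite{gao} used the splitting of mCH peakons to show non-uniqueness. A splitting whose fragments separate gives instability, for every equation in the family.

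\begin{proposition}
For every $\sigma$ and every complex $b\ne0$, the stationary peakon $be^{-|x|}$ is orbitally unstable in $H^1$. More precisely, there are $c>0$ and three-peakon solutions $u_n$, collision-free on $[0,\infty)$, such that $u_n(0)\to be^{-|x|}$ in $H^1$ and
\[
\liminf_{t\to\infty}\ \inf_{y,\omega\in\RR}\big\|u_n(t)-be^{\ii\omega}e^{-|\cdot-y|}\big\|_{H^1}\ge c\qquad\text{for all }n.
\]
\end{proposition}
\begin{proof}
Solve \eqref{eq:ode} with all $x_j(0)=0$ and with initial amplitudes
\[
m_1=-\frac{\bar\sigma}{4\sigma+2},\qquad m_2=2\bar\sigma,\qquad m_3=1 .
\]
Their sum $b_0$ is nonzero, since $|m_1|\le\frac12$ and $|m_2+m_3|\ge1$. We compute $\sigma P_1^0=-\frac12$, $\sigma w=\frac32$ and $\sigma P_2^0=2-(4\sigma+2)^{-1}$, so $\re(\sigma P_2^0)\ge\frac32$. Thus for $t>0$
\[
y_1=1+\tfrac13(1-e^{-3t})>1,\qquad |y_2|\ge\re y_2\ge e^{3t}.
\]
By \eqref{eq:three}, $x_2-x_1=\ln|y_2|$ and $x_3-x_2=\ln y_1$. So the solution $u$ is collision-free for $t>0$, and $u(t)\to b_0e^{-|x|}$ in $H^1$ as $t\downarrow0$.

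As $t\to\infty$ we have $x_2-x_1\to\infty$, $|u(t,x_1)|\to a_1$ and $\liminf|u(t,x_2)|\ge a_2-a_3=1$. A single peakon of mass $|b_0|$ has modulus at most $|b_0|e^{-(x_2-x_1)/2}$ at one of these two points. Since $\|\cdot\|_{L^\infty}\le\|\cdot\|_{H^1}$, the functions $u_n(t)=u(t+1/n)$ have the required property for $b=b_0$, with $c=a_1$. The symmetry $u\mapsto\kappa u(|\kappa|^2t,x)$, $\kappa\in\CC\setminus\{0\}$, gives every other $b$.
\end{proof}

\section{Conclusions}

The conservative peakon flow of \eqref{eq:pde} is solved by Hankel determinants for all initial data, and every sticky multipeakon resolves into bound states whose trajectories are given by \eqref{eq:rule}. This includes the mCH equation with amplitudes of arbitrary signs. The following questions are not settled here.
\begin{enumerate}
\item Theorem~\ref{thm:forward} does not decide the case $|w|=a_ja_{j+1}$ or the resonant case, and in the presence of ties its condition is only shown to be sufficient.
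\item Merging changes the spectrum. We have no rule that gives the final spectrum from the initial data without following the collisions.
\item The single peakon is unstable in $H^1$, but the stability of pairs and of larger bound states remains open.
\end{enumerate}

\appendix
\section{Hankel determinants of exponential polynomials}

The expansion below is a confluent form of the classical one for sums of exponentials. We include a proof because the exact degrees are essential in Section~\ref{sec:asymptotics}.

\begin{lemma}\label{lem:hankel}
Let $S=\sum_i\rho_i(s)e^{w_is}$, with distinct $w_i$ and $\deg\rho_i=r_i-1$, and let $1\le k\le\sum r_i$. Then
\[
\det\big(S^{(p+q)}\big)_{p,q=0}^{k-1}=\sum_{\kk}\pi_{\kk}(s)\,e^{s\sum k_iw_i},
\]
where $\kk=(k_i)$ runs over the integer vectors with $0\le k_i\le r_i$ and $\sum k_i=k$, and $\pi_{\kk}$ is a polynomial of degree exactly $\sum k_i(r_i-k_i)$. Its coefficients are polynomials in those of the $\rho_i$, homogeneous of degree $k_i$ in $\rho_i$.
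\end{lemma}
\begin{proof}
Write $S=\oint F(w)e^{sw}dw$, where $F$ is rational, has poles only at the $w_i$, and has leading term $\beta_i(w-w_i)^{-r_i}$ there, with $\beta_i\ne0$. Heine's formula gives
\[
\det\big(S^{(p+q)}\big)=\frac1{k!}\oint\!\cdots\!\oint\ \prod_{p<q}(y_p-y_q)^2\prod_{p=1}^kF(y_p)e^{sy_p}\,dy_p .
\]
Replace each contour by small circles around the $w_i$, and collect the terms in which $k_i$ variables circle $w_i$. By the residue theorem their sum is $e^{s\sum k_iw_i}$ times a polynomial $\pi_{\kk}(s)$ with the stated homogeneity.

The squared Vandermonde product of the $k_i$ variables near $w_i$ is homogeneous of degree $k_i(k_i-1)$ in the differences $y_p-w_i$. If $k_i>r_i$, each of its monomials contains some difference to a power at least $r_i$. This removes the pole in that variable, so $\pi_{\kk}=0$.

If all $k_i\le r_i$, substitute $y_p=w_i+\xi_p/s$ with $|\xi_p|=1$ and let $s\to\infty$. Applying Heine's formula to each group of variables gives
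\[
\pi_{\kk}(s)=s^{\sum k_i(r_i-k_i)}\Big(\prod_{i<i'}(w_i-w_{i'})^{2k_ik_{i'}}\prod_i\beta_i^{k_i}\,\Delta(r_i,k_i)+O(1/s)\Big),
\]
where, with $1/n!=0$ for $n<0$,
\[
\Delta(r,k)=\det\Big(\frac1{(r-1-p-q)!}\Big)_{p,q=0}^{k-1}=(-1)^{k(k-1)/2}\prod_{p=0}^{k-1}\frac{p!}{(r-1-p)!}\ne0 .
\]
To evaluate $\Delta(r,k)$, multiply row $p$ by $(r-1-p)!$. Column $q$ becomes a monic polynomial of degree $q$ in $r-1-p$, which leaves a Vandermonde determinant.
\end{proof}

\end{document}
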